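\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sample}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Twin-width versus VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the largest twin-width of a graph on $n$ vertices with VC-dimension at most $d\geq 2$. It is at most $40n^{1-1/(2d)}$, and this bound is attained up to a factor $O(n^{2.1/d^2})$, hence up to an absolute constant when $d\geq\sqrt{\log_2 n}$. For graphs with shatter function $O(m^\rho)$ we find the exact order of growth, $n^{1-1/(2\rho)}$, for every real $\rho>1$. Finally, we show that the incidence graphs of projective spaces, which are extremal for several related problems, have much smaller twin-width.
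\end{abstract}

\maketitle

\section{Introduction}

Twin-width, introduced by Bonnet, Kim, Thomass\'e and Watrigant \cite{BKTW}, has become a basic parameter in structural graph theory and in finite model theory. Let $G=(V,E)$ be a finite graph. Two disjoint sets $A,B\subseteq V$ form a \emph{homogeneous pair} if either all or none of the pairs in $A\times B$ are edges. Given a partition $\CP$ of $V$, the \emph{red degree} of a part $A$ is the number of other parts $B$ such that $A,B$ is not homogeneous. A \emph{contraction sequence} is a sequence of partitions which starts with the singletons, ends with $\{V\}$, and merges two parts at each step. The \emph{twin-width} $\tww(G)$ is the least $w$ for which some contraction sequence has all red degrees at most $w$. For arbitrary graphs its extremal behavior is known.

\begin{fact}[Ahn, Hendrey, Kim, Oum \cite{AHKO}]\label{fact:general}
The largest twin-width of a graph on $n$ vertices is $\left(\frac12+o(1)\right)n$.
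\end{fact}

The lower bound comes from Paley graphs, in which any two vertices have very different neighborhoods. This cannot happen in a large graph of bounded VC-dimension, where Haussler's packing lemma \cite{Haussler} provides many vertices with almost the same neighborhood. Biedl, LaGrange and Spirkl \cite{BLS} recently used this lemma to prove that graphs of bounded VC-dimension have sublinear twin-width. The aim of this article is to find the rate of growth.

The VC-dimension of a graph is that of the family of its neighborhoods. A finer invariant is the \emph{shatter function} $\pi_G(m)$, also called the neighborhood complexity: it is the largest number of traces of neighborhoods on a set of at most $m$ vertices. If $\VC(G)\leq d$, then $\pi_G(m)=O(m^d)$ by the Sauer--Shelah lemma. Let $t(n,d)$ be the largest twin-width of a graph on $n$ vertices with $\VC(G)\leq d$. Let $\tau(n,c,\rho)$ be the largest twin-width of a graph on $n$ vertices with $\pi_G(m)\leq cm^\rho$ for all $m\geq1$.

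In Section \ref{sec:orders} we recall how the packing lemma gives a linear order of the vertices along which every neighborhood alternates at most $\kappa=O(n^{1-1/d})$ times. In Section \ref{sec:upper} we show that any graph with such an order has twin-width at most $4\sqrt{n\kappa}$. The square root comes from balancing two stages. While the parts are short intervals of length at most $s$, the red degrees are $O(s\kappa)$. Once there are only $O(n/s)$ parts, they can be merged in any order.

In Section \ref{sec:lower} we show that this loss is unavoidable. We isolate a property of bipartite graphs which forces large twin-width and survives the removal of a small proportion of the edges. Sparse random graphs have this property, and we can remove edges from them so as to control the VC-dimension. Our results can be summarized as follows.

\begin{thm}\label{thm:summary}
\begin{enumerate}
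\item (Theorem \ref{thm:upper} and Corollary \ref{cor:vc}) There is an absolute constant $n_0$ such that for all $n\geq n_0$ and all $d\geq 2$ we have
\[ 10^{-4}\,n^{1-\frac1{2d}-\frac{2.1}{d^2}}\ \leq\ t(n,d)\ \leq\ 40\,n^{1-\frac1{2d}}. \]
In particular:
\begin{enumerate}
\item $t(n,d)=\Theta\bigl(n^{1-1/(2d)}\bigr)$, with absolute constants, whenever $d\geq\sqrt{\log_2 n}$;
\item if $d=d(n)\geq2$, then $t(n,d)=o(n)$ if and only if $d=o(\log n)$.
\end{enumerate}
\item (Theorems \ref{thm:upper} and \ref{thm:shatter}) For every real $\rho>1$ there is some $c_\rho$ such that for every fixed $c\geq c_\rho$ we have
\[ \tau(n,c,\rho)=\Theta\bigl(n^{1-\frac1{2\rho}}\bigr). \]
\end{enumerate}
\end{thm}

Thus the problem is solved completely in terms of the shatter function. In terms of the VC-dimension we determine the exponent up to an error $O(1/d^2)$, but we do not find its exact value for any fixed $d\geq2$. For small $d$ our lower bound is better than the one displayed above (see Example \ref{ex:small}).

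Finally, in Section \ref{sec:proj} we consider the natural candidates for closing the remaining gap, the incidence graphs of projective spaces. These have VC-dimension $d$ and are extremal for the orders of Section \ref{sec:orders}. We show that they, and all of their subgraphs, have twin-width only $O(n^{1-1/d})$.

\subsubsection*{Related work}
Orders with few alternations, and the reweighting argument producing them, are due to Welzl and to Chazelle and Welzl \cite{CW}. They were applied to matrices and graphs in, for example, \cite{AMY, BDSZ}. The idea of first reaching a partition with few parts and then contracting arbitrarily appears in \cite{AHKO}, where it bounds the twin-width by a constant times the square root of the number of edges. Ahn, Chakraborti, Hendrey, Kim and Oum \cite{ACHKO} proved that the random graph $G(n,p)$ typically has twin-width $\Theta(n\sqrt p)$ for a wide range of $p$. Lemma \ref{lem:random} is a bipartite version of their lower bound which allows edges to be removed, and we prove it directly. Sparse random graphs were used as examples of bounded VC-dimension in \cite{AMY, FPS}.

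\subsubsection*{Notation}
All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and $A\Delta B$ for the symmetric difference of two sets.

\section{Orders with few crossings}\label{sec:orders}

The material in this section is standard. We include the proofs because we need constants that do not depend on $d$.

\subsection{Basics on VC-dimension}

Let $\CF$ be a family of subsets of a finite set $V$. A set $T\subseteq V$ is \emph{shattered} by $\CF$ if every subset of $T$ is of the form $F\cap T$ with $F\in\CF$. The \emph{VC-dimension} of $\CF$ is the largest size of a shattered set, and the \emph{shatter function} of $\CF$ is
\[ \pi_\CF(m)=\max\bigl\{\,|\{F\cap A: F\in\CF\}| \;:\; A\subseteq V,\ |A|\leq m\,\bigr\}. \]
For a graph $G=(V,E)$, we define $\VC(G)$ and $\pi_G$ using the family $\{N(v):v\in V\}$.

\subsection{On packings}

We use two forms of the packing lemma. The first is \cite[Corollary 1]{Haussler}. The second is \cite[Lemma 5.14]{Matousek}, applied after replacing each point of $V$ by a number of copies proportional to its measure.

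\begin{fact}\label{fact:packing}
Let $\mu$ be a probability measure on $V$ with rational values, and let $0<\varepsilon\leq1$. Assume that $F_1,\dots,F_k\in\CF$ satisfy $\mu(F_i\Delta F_j)\geq\varepsilon$ for all $i\neq j$.
\begin{enumerate}
\item If $\CF$ has VC-dimension at most $d$, then $k\leq e(d+1)(2e/\varepsilon)^d$.
\item If $\rho>1$ and $\pi_\CF(m)\leq cm^\rho$ for all $m\geq1$, then $k\leq C\varepsilon^{-\rho}$, where $C$ depends only on $c$ and $\rho$.
\end{enumerate}
\end{fact}

\begin{defn}
A graph $G=(V,E)$ is \emph{$(C,\rho)$-crowded} if for every probability measure $\mu$ on $V$ with rational values, among any $k\geq2$ vertices there are distinct $u,u'$ with
\[ \mu\bigl(N(u)\Delta N(u')\bigr)\leq Ck^{-1/\rho}. \]
\end{defn}

\begin{claim}\label{claim:crowded}
\begin{enumerate}
\item If $\VC(G)\leq d$ with $d\geq2$, then $G$ is $(16,d)$-crowded.
\item If $\rho>1$ and $\pi_G(m)\leq cm^\rho$ for all $m\geq 1$, then $G$ is $(C',\rho)$-crowded for some $C'=C'(c,\rho)$.
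\end{enumerate}
\end{claim}

\begin{proof}
(1) Let $\varepsilon=16k^{-1/d}$. If $\varepsilon>1$, then any two vertices will do. Otherwise the bound in Fact \ref{fact:packing}(1) equals $e(d+1)(e/8)^d\,k$. The coefficient of $k$ is less than $0.95$ for $d=2$ and decreases with $d$. Hence two of the $k$ neighborhoods are at distance less than $\varepsilon$.

(2) follows in the same way from Fact \ref{fact:packing}(2), with $\varepsilon=(2C/k)^{1/\rho}$.
\end{proof}

\subsection{Crossings}

\begin{defn}
Let $G=(V,E)$ be a graph.
\begin{enumerate}
\item A vertex $v$ \emph{splits} a set $A\subseteq V$ if $N(v)$ contains some, but not all, of the elements of $A$.
\item An enumeration $v_1,\dots,v_n$ of $V$ has \emph{at most $\kappa$ crossings} if every vertex splits at most $\kappa$ of the pairs $\{v_i,v_{i+1}\}$.
\end{enumerate}
\end{defn}

As the edge relation is symmetric, the set of vertices splitting a pair $\{u,u'\}$ is exactly $N(u)\Delta N(u')$.

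\begin{prop}[cf.\ \cite{CW}]\label{prop:order}
Let $\rho>1$ and let $G$ be a $(C,\rho)$-crowded graph on $n$ vertices. Then its vertices have an enumeration with at most
\[ 2\log_2 n+\frac{2C}{\ln2}\cdot\frac{\rho}{\rho-1}\cdot n^{1-1/\rho} \]
crossings.
\end{prop}

\begin{proof}
We first build an auxiliary tree on $V$. Initially every vertex has weight $1$, and $U=V$. As long as $k=|U|\geq2$, let $\mu$ be the probability measure proportional to the current weights, and choose distinct $u,u'\in U$ with $\mu(N(u)\Delta N(u'))\leq Ck^{-1/\rho}$. Add $uu'$ to the tree, remove $u$ from $U$, and double the weight of every vertex in $N(u)\Delta N(u')$. Each removed vertex is joined to a vertex that is still in $U$, so we do obtain a spanning tree.

The step with $|U|=k$ multiplies the total weight by at most $1+Ck^{-1/\rho}$. A vertex splitting $r$ edges of the tree ends with weight $2^r$. Hence
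\[ 2^r\leq n\prod_{k=2}^n\bigl(1+Ck^{-1/\rho}\bigr)\leq n\exp\Bigl(C\frac{\rho}{\rho-1}\,n^{1-1/\rho}\Bigr). \]

Now take a walk through the tree which visits all vertices and uses each edge at most twice, and enumerate the vertices in the order of their first visits. Consecutive vertices are joined by non-overlapping segments of the walk. If $v$ splits a consecutive pair, then it splits some edge of the corresponding segment. So a vertex splitting $r$ edges of the tree splits at most $2r$ consecutive pairs.
\end{proof}

\section{Contraction sequences for graphs of bounded VC-dimension}\label{sec:upper}

In this section we turn an enumeration with few crossings into a contraction sequence. The following proposition makes no assumption on the VC-dimension.

\begin{prop}\label{prop:sqrt}
If the $n$ vertices of $G$ have an enumeration with at most $\kappa$ crossings, where $\kappa\geq1$, then $\tww(G)\leq4\sqrt{n\kappa}$.
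\end{prop}

\begin{proof}
We may assume that $\kappa\leq n$, as $\tww(G)<n$ in any case. Let $v_1,\dots,v_n$ be the enumeration and let $s=\lceil\sqrt{n/\kappa}\,\rceil$, so that $\sqrt{n/\kappa}\leq s\leq2\sqrt{n/\kappa}$. For $i<n$ let $w_i$ be the number of vertices splitting $\{v_i,v_{i+1}\}$. By double counting, $\sum_i w_i\leq n\kappa$. Call an interval $\{v_a,\dots,v_b\}$ \emph{short} if it has at most $s$ elements and $w_a+\dots+w_{b-1}\leq s\kappa$. Singletons are short, and so are the subintervals of a short interval.

\medskip
\noindent\textbf{Claim 1.} In a partition of $V$ into short intervals, all red degrees are at most $2s\kappa$.

\emph{Proof.} Let $A,B$ be distinct parts. If no vertex of $B$ splits $A$ and no vertex of $A$ splits $B$, then every row and every column of the adjacency matrix between $A$ and $B$ is constant, so the pair is homogeneous.

Now fix $A$. A vertex splitting an interval splits some consecutive pair in it. Hence at most $s\kappa$ vertices split $A$, and they lie in at most $s\kappa$ parts. For the same reason each of the at most $s$ vertices of $A$ splits at most $\kappa$ parts. This proves the claim.

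\medskip
\noindent\textbf{Claim 2.} There is a partition of $V$ into at most $2n/s+1$ short intervals.

\emph{Proof.} Choose the intervals from left to right, each as long as possible. An interval $\{v_a,\dots,v_b\}$ with $b<n$ either has exactly $s$ elements or satisfies $w_a+\dots+w_b>s\kappa$. There are at most $n/s$ intervals of the first kind. The sums for different intervals have disjoint sets of indices, so there are at most $n\kappa/(s\kappa)=n/s$ of the second kind. This proves the claim.

\medskip
Starting from the singletons, we reach the partition of Claim 2 by repeatedly merging two adjacent subintervals of one of its parts. By Claim 1, the red degrees during this stage are at most $2s\kappa\leq4\sqrt{n\kappa}$. We then merge the parts in any order. As there are at most $2n/s+1$ of them, the red degrees during the second stage are at most $2n/s\leq2\sqrt{n\kappa}$.
\end{proof}

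\begin{thm}\label{thm:upper}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item If $\VC(G)\leq d$ with $d\geq2$, then $\tww(G)\leq40\,n^{1-1/(2d)}$.
\item If $\rho>1$ and $\pi_G(m)\leq cm^\rho$ for all $m\geq1$, then $\tww(G)=O_{c,\rho}\bigl(n^{1-1/(2\rho)}\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $d/(d-1)\leq2$ and $\log_2n\leq1.1\sqrt n\leq1.1\,n^{1-1/d}$. So Claim \ref{claim:crowded}(1) and Proposition \ref{prop:order} give an enumeration with at most
\[ \Bigl(2.2+\frac{64}{\ln2}\Bigr)n^{1-1/d}\leq100\,n^{1-1/d} \]
crossings. Now apply Proposition \ref{prop:sqrt}.

(2) By Claim \ref{claim:crowded}(2) and Proposition \ref{prop:order}, there is an enumeration with $O_{c,\rho}(n^{1-1/\rho})$ crossings. We conclude in the same way.
\end{proof}

\begin{rem}
The proof gives a deterministic polynomial-time algorithm for finding such a contraction sequence. In Proposition \ref{prop:order} it is enough to choose a closest pair at each step, and all weights are integers of size at most $2^n$.
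\end{rem}

\section{Graphs of large twin-width}\label{sec:lower}

Next we show that the bounds of Theorem \ref{thm:upper} are essentially the best possible. Throughout this section we consider bipartite graphs with sides $U,W$ of the same size $N$. To obtain a graph on $n$ vertices we take $N=\lfloor n/2\rfloor$ and add an isolated vertex if $n$ is odd. This does not decrease the twin-width, since a contraction sequence can be restricted to an induced subgraph.

\subsection{Scattered graphs}

The following property says that the edges cannot be gathered into few pairs of small sets.

\begin{defn}
Let $s\geq2$ and $N\geq8s$, and put $m=\lfloor N/(8s)\rfloor$. A bipartite graph with sides $U,W$ is \emph{$s$-scattered} if the following holds. For any pairwise disjoint sets $A_1,\dots,A_m\subseteq U$ and pairwise disjoint sets $B_1,\dots,B_m\subseteq W$, all of size $s$, there are at least $m^2/16$ pairs $(i,j)$ with exactly one edge between $A_i$ and $B_j$.
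\end{defn}

\begin{prop}\label{prop:scattered}
If $G$ is $s$-scattered, then $\tww(G)\geq m/32-1$.
\end{prop}

\begin{proof}
Fix a contraction sequence. Relative to one of its partitions, call a vertex \emph{heavy} if its part contains at least $s$ vertices from its own side, and \emph{light} otherwise. At the start all vertices are light, and at the end all are heavy. One step creates fewer than $2s$ new heavy vertices on each side, since these vertices lie in the two merged parts and were light before.

Let $\CP$ be the first partition in which one of the sides has at least $N/4$ heavy vertices. By symmetry we may assume that this side is $U$. Then $W$ has fewer than $N/4+2s\leq N/2$ heavy vertices, so it has at least $ms$ light ones.

A part containing $a\geq s$ vertices of $U$ contains $\lfloor a/s\rfloor\geq a/(2s)$ disjoint subsets of $U$ of size $s$. Hence there are pairwise disjoint sets $A_1,\dots,A_m\subseteq U$ of size $s$, each of them contained in a single part of $\CP$.

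List the light vertices of $W$ so that those belonging to the same part are consecutive, and cut the first $ms$ of them into consecutive blocks $B_1,\dots,B_m$ of size $s$. A part contains fewer than $s$ light vertices of $W$, so it meets at most two blocks.

As $G$ is $s$-scattered, there is some $i$ such that at least $m/16$ blocks send exactly one edge to $A_i$. Let $P$ be the part containing $A_i$, and discard the at most two blocks meeting $P$. For each of the remaining blocks, let $b$ be the endpoint of that edge in the block, and let $Q\neq P$ be the part containing $b$. Since $s\geq2$, the vertex $b$ has both a neighbor and a non-neighbor in $A_i$. So the pair $P,Q$ is not homogeneous. Each $Q$ arises from at most two blocks, hence the red degree of $P$ is at least $(m/16-2)/2$.
\end{proof}

Let $G(N,N,p)$ be the random bipartite graph in which the pairs of $U\times W$ are edges independently with probability $p$.

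\begin{lem}\label{lem:random}
Let $N\geq2$ and $p\leq1/4$, and assume that $Np\geq10^5\ln N$. Then with probability at least $9/10$, every graph obtained from $G(N,N,p)$ by removing at most $N^2p/4096$ edges has twin-width at least $N\sqrt p/1000$.
\end{lem}

\begin{proof}
Let $s=\lfloor p^{-1/2}\rfloor\geq2$ and $m=\lfloor N/(8s)\rfloor$. We have $N/s\geq N\sqrt p\geq Np>10^4$, so
\[ m\geq\frac{N}{16s}\geq\frac{N\sqrt p}{16}. \]
Put $\lambda=s^2p$. Then $4/9\leq\lambda\leq1$, because $s/(s+1)\geq2/3$. Using $1-p\geq e^{-p/(1-p)}$ and $(s^2-1)/(1-p)\leq s^2$, the probability that two given sets of size $s$ on opposite sides span exactly one edge is
\[ s^2p(1-p)^{s^2-1}\geq\lambda e^{-\lambda}>\tfrac14. \]

For fixed $A_1,\dots,A_m$ and $B_1,\dots,B_m$ as in the definition of scattered graphs, these events are independent for the $m^2$ pairs $(A_i,B_j)$. By the Chernoff bound, fewer than $m^2/8$ of them occur with probability at most
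\[ e^{-m^2/32}\leq e^{-N^2p/8192}\leq N^{-12N}. \]
There are at most $(m+1)^{2N}\leq N^{2N}$ choices of the sets. So with probability at least $9/10$, every choice has at least $m^2/8$ pairs spanning exactly one edge.

An edge lies between at most one pair $(A_i,B_j)$. Hence after the removal of at most $N^2p/4096\leq m^2/16$ edges the graph is still $s$-scattered. By Proposition \ref{prop:scattered}, its twin-width is at least $N\sqrt p/512-1\geq N\sqrt p/1000$.
\end{proof}

\subsection{The case of bounded VC-dimension}

To bound the VC-dimension it is enough to exclude the top few layers of the Boolean lattice.

\begin{defn}
For $1\leq j\leq d$, let $F_{d,j}$ be the following bipartite graph. One side is a set $T$ of size $d+1$. The other side has one vertex for each $S\subseteq T$ with $|S|\geq d+1-j$, and this vertex is adjacent to the elements of $S$. If $F_{d,j}$ has $v$ vertices and $f$ edges, we let
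\[ \rho(d,j)=\frac{f-1}{v-2}. \]
We also let $\rho_d=\max_{1\leq j\leq d}\rho(d,j)$.
\end{defn}

\begin{claim}\label{claim:rho}
For all $d\geq2$ we have $\rho_d\geq\max\{8/5,\ d/2,\ d-2.1\}$.
\end{claim}

\begin{proof}
The graph $F_{d,1}$ has $2d+3$ vertices and $(d+1)^2$ edges. So $\rho(d,1)=d(d+2)/(2d+1)$, which is at least $8/5$ and at least $d/2$. This also settles the case $d=2$.

Now let $d\geq3$, put $k=d+1$, and consider $F_{d,3}$. Here
\[ v=2k+1+\binom k2+\binom k3,\qquad f=k+k(k-1)+(k-2)\binom k2+(k-3)\binom k3. \]
Hence $v-2\geq\binom k2+\binom k3=(k^3-k)/6$, and
\[ (f-1)-(k-3)(v-2)=2+2k+\binom k2-(k-2)(k-3)=-\frac{k^2-13k+8}{2}. \]
If the right-hand side is non-negative, then $\rho(d,3)\geq k-3=d-2$. Otherwise
\[ d-2-\rho(d,3)\leq\frac{3(k^2-13k+8)}{k^3-k}\leq\frac1{10}, \]
because $k^3-k-30(k^2-13k+8)=k\bigl((k-15)^2+164\bigr)-240>0$.
\end{proof}

\begin{thm}\label{thm:lower}
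There is an absolute constant $n_0$ such that for all $n\geq n_0$ and $d\geq2$ there is a bipartite graph $G$ on $n$ vertices with $\VC(G)\leq d$ and
\[ \tww(G)\geq10^{-4}\,n^{1-1/(2\rho_d)}. \]
\end{thm}

\begin{proof}
Choose $j$ with $\rho(d,j)=\rho_d$, and let $F=F_{d,j}$ have $v$ vertices and $f$ edges. Note that $f\geq(d+1)^2\geq9$. Let $N=\lfloor n/2\rfloor$ and $p=N^{-1/\rho_d}/10$. As $\rho_d\geq8/5$, we have $Np\geq N^{3/8}/10$. So Lemma \ref{lem:random} applies once $n$ exceeds an absolute constant.

The expected number of copies of $F$ in $G(N,N,p)$, not necessarily induced and with $T$ in either side, is at most
\[ 2N^vp^f=2N^2p\cdot N^{v-2}p^{f-1}=2N^2p\cdot10^{-(f-1)}\leq2\cdot10^{-8}N^2p. \]
By Markov's inequality, with probability at least $1/2$ there are at most $N^2p/4096$ copies. Fix an outcome for which both this and the conclusion of Lemma \ref{lem:random} hold. Remove one edge from each copy of $F$, add an isolated vertex if $n$ is odd, and call the result $G$. Using $N\geq n/3$, we get
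\[ \tww(G)\geq\frac{N\sqrt p}{1000}=\frac{N^{1-1/(2\rho_d)}}{1000\sqrt{10}}\geq10^{-4}\,n^{1-1/(2\rho_d)}. \]

Suppose that a set $T$ of size $d+1$ is shattered in $G$. It has a common neighbor, so it lies in one side. For each $S\subseteq T$ with $|S|\geq d+1-j$, choose a vertex whose neighborhood meets $T$ exactly in $S$. These vertices are distinct, and they lie in the other side because the sets $S$ are non-empty. Together with $T$ they form a copy of $F$, a contradiction. Hence $\VC(G)\leq d$.
\end{proof}

\begin{cor}\label{cor:vc}
For $n\geq n_0$ and $d\geq2$ we have $t(n,d)\geq10^{-4}\,n^{1-\frac1{2d}-\frac{2.1}{d^2}}$ and $t(n,d)\geq10^{-4}\,n^{1-1/d}$.
\end{cor}

\begin{proof}
By Claim \ref{claim:rho},
\[ \frac1{2\rho_d}-\frac1{2d}=\frac{d-\rho_d}{2d\rho_d}\leq\frac{2.1}{d^2}\qquad\text{and}\qquad\frac1{2\rho_d}\leq\frac1d. \]
Now apply Theorem \ref{thm:lower}.
\end{proof}

Together with Theorem \ref{thm:upper}(1), this proves Theorem \ref{thm:summary}(1). Indeed, $n^{2.1/d^2}\leq2^{2.1}$ when $d^2\geq\log_2n$, which gives (a). Both $n^{-1/d}$ and $n^{-1/(2d)}$ tend to zero exactly when $d=o(\log n)$, which gives (b).

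\begin{sample}\label{ex:small}
We have $\rho(2,1)=8/5$, $\rho(3,1)=15/7$ and $\rho(4,2)=54/19$. So, up to constant factors,
\begin{enumerate}
\item $t(n,2)$ lies between $n^{11/16}$ and $n^{3/4}$,
\item $t(n,3)$ lies between $n^{23/30}$ and $n^{5/6}$,
\item $t(n,4)$ lies between $n^{89/108}$ and $n^{7/8}$.
\end{enumerate}
\end{sample}

\subsection{The case of polynomial shatter functions}

The loss in Corollary \ref{cor:vc} arises because a few exceptional vertices can increase the VC-dimension. Such vertices have little effect on the shatter function, and here we obtain a matching bound.

\begin{lem}\label{lem:shatter}
For every real $\rho>1$ there is some $K$ satisfying the following. Let $p=N^{-1/\rho}/10$. Then with probability tending to $1$ as $N\to\infty$, for every non-empty set $A$ contained in one side of $G(N,N,p)$, the neighborhoods of the vertices of the other side have at most $K|A|^\rho$ traces on $A$.
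\end{lem}

\begin{proof}
Let $r=\lfloor\rho\rfloor$, $\eta=r+1-\rho\in(0,1]$ and $L=6\rho/\eta$. Let $|A|=m$. If $m>N^{1/\rho}$, then there are at most $N<m^\rho$ traces. So assume that $m\leq N^{1/\rho}$, and hence $mp\leq1/10$.

The set $A$ has at most $(m+1)^r\leq2^\rho m^\rho$ subsets of size at most $r$. Every other trace comes from a vertex with at least $r+1$ neighbors in $A$. The number $X_A$ of such vertices is binomial, and since $Np^\rho\leq1$, its mean is at most
\[ N(mp)^{r+1}=Np^\rho\,m^\rho(mp)^\eta\leq m^\rho(mp)^\eta. \]
A binomial variable $X$ satisfies $\Pr(X\geq x)\leq(e\,\mathbb{E}X/x)^x$ for $x\geq\mathbb{E}X$. As $L\geq e$, we obtain
\[ \Pr\bigl(X_A\geq Lm^\rho\bigr)\leq(mp)^{\eta Lm^\rho}=(mp)^{6\rho m^\rho}. \]

We check that this is at most $N^{-3m}$ when $N$ is large.
\begin{enumerate}
\item If $m\leq N^{1/(2\rho)}$, then $mp\leq N^{-1/(2\rho)}$, and the bound is at most $N^{-3m^\rho}\leq N^{-3m}$.
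\item If $m>N^{1/(2\rho)}$, then the bound is at most $10^{-6\rho m^\rho}$. This is at most $N^{-3m}$ for large $N$, because $m^{\rho-1}>N^{(\rho-1)/(2\rho)}\geq\ln N$.
\end{enumerate}
There are at most $2N^m$ sets $A$ of size $m$, and $\sum_{m\geq1}2N^{-2m}\to0$. So we can take $K=2^\rho+L$.
\end{proof}

\begin{thm}\label{thm:shatter}
For every real $\rho>1$ there is some $c_\rho$ such that for all sufficiently large $n$ there is a bipartite graph $G$ on $n$ vertices with $\pi_G(m)\leq c_\rho m^\rho$ for all $m\geq1$ and
\[ \tww(G)\geq10^{-4}\,n^{1-1/(2\rho)}. \]
\end{thm}

\begin{proof}
Let $N=\lfloor n/2\rfloor$ and $p=N^{-1/\rho}/10$. As $\rho>1$, we have $Np\geq10^5\ln N$ for large $N$. Take an outcome of $G(N,N,p)$ satisfying the conclusions of Lemmas \ref{lem:random} and \ref{lem:shatter}, and add an isolated vertex if $n$ is odd. The bound on the twin-width follows as in Theorem \ref{thm:lower}, this time without removing any edges.

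Let $A$ be a set of at most $m$ vertices. The trace on $A$ of the neighborhood of a vertex of $W$ is its trace on $A\cap U$, and vice versa. The isolated vertex gives the empty trace. So there are at most $2Km^\rho+1$ traces in total, and we can take $c_\rho=2K+1$.
\end{proof}

Combined with Theorem \ref{thm:upper}(2), this proves Theorem \ref{thm:summary}(2).

\section{Projective spaces are not extremal}\label{sec:proj}

To close the gap in Theorem \ref{thm:summary}(1) from below, one would like a graph of VC-dimension exactly $d$ whose neighborhoods are as far apart as the packing lemma allows. Such graphs exist. Let $q$ be a prime power, let $d\geq2$, and let $\Pi$ be the incidence graph of the points and the hyperplanes of the projective space of dimension $d$ over $\mathbb{F}_q$. Each side has $M=(q^{d+1}-1)/(q-1)$ vertices, and every vertex has degree $k=(q^d-1)/(q-1)\leq2q^{d-1}$.

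\begin{sample}
\begin{enumerate}
\item We have $\VC(\Pi)=d$. Indeed, any $d$ independent points are shattered. On the other hand, among $d+1$ points of a hyperplane one lies in the span of the others, so these points are not shattered. The same holds for sets of hyperplanes, by duality.
\item Any two neighborhoods in $\Pi$ differ in at least $2q^{d-1}$ vertices. By double counting, in every enumeration some vertex splits at least $q^{d-1}$ consecutive pairs. So for fixed $d$, the bound of Proposition \ref{prop:order} is attained by $\Pi$ up to a constant factor.
\end{enumerate}
\end{sample}

Nevertheless, $\Pi$ is far from attaining the bound of Proposition \ref{prop:sqrt}. The reason is its cyclic symmetry.

\begin{fact}[Singer \cite{Singer}]\label{fact:singer}
Both sides of $\Pi$ can be identified with $\ZZ/M\ZZ$ in such a way that, for some set $D$ of size $k$, a point $x$ is adjacent to a hyperplane $y$ if and only if $x-y\in D$.
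\end{fact}

\begin{prop}
Every subgraph of $\Pi$ has twin-width at most $5k\leq10M^{1-1/d}$.
\end{prop}

\begin{proof}
It is enough to consider spanning subgraphs. Identify each side with $\{0,\dots,M-1\}$ as in Fact \ref{fact:singer}. Let $\CP_j$ be the partition of each side into consecutive intervals of length $2^j$, the last of which may be shorter. We pass from $\CP_j$ to $\CP_{j+1}$ by merging pairs of intervals one at a time, and at the very end we merge the two sides.

Let $A$ be a part of a partition between $\CP_j$ and $\CP_{j+1}$. It is an interval of length at most $2^{j+1}$, and its neighbors lie in $k$ translates of $A$ modulo $M$ on the other side. Each translate is a union of at most two intervals of total length at most $2^{j+1}$. So it meets at most five parts of $\CP_j$, and hence at most five parts of the current partition. Thus at most $5k$ parts contain a neighbor of $A$, and all other parts form homogeneous pairs with $A$.
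\end{proof}

In particular, no subgraph of the incidence graph of a Desarguesian projective plane of order $q$ has twin-width greater than $5(q+1)$. So these graphs cannot be used to improve the exponent $11/16$ in Example \ref{ex:small}, and we do not know if $t(n,2)=n^{3/4-o(1)}$.

\end{document}
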